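\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}

\begin{document}
\title{\bf\Large A short proof of the sturdiness bound\\ for intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For distinct $i,j\in[n]$, count the members of a family $\hf\subset\binom{[n]}{k}$
that contain $i$ and avoid $j$. The least of these counts is the sturdiness of $\hf$.
Frankl and Wang deduced from their diversity and stability theorems that an
intersecting family has sturdiness at most $\binom{n-4}{k-3}$ if $n\geq 36(k+6)$.
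We give a short direct proof, which uses only the Kruskal--Katona Theorem and the
basic properties of shifting. It works for $n\geq 25k$ and also determines the
extremal families.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and write $\binom{Y}{k}$ for the set of $k$-element
subsets of $Y$. Two families $\ha,\hb$ are {\it cross-intersecting} if every member of
$\ha$ meets every member of $\hb$. A family $\hf$ is {\it intersecting} if this holds
with $\ha=\hb=\hf$. For $\hf\subset\binom{[n]}{k}$ and $P\subset Q\subset[n]$, put
\[
\hf(P,Q)=\{F\setminus Q\colon F\in\hf,\ F\cap Q=P\}.
\]
When $|Q|\leq 2$ we list the vertices of $Q$ and put a bar over those outside $P$.
For example, $\hf(i)=\hf(\{i\},\{i\})$ and $\hf(i,\bar j)=\hf(\{i\},\{i,j\})$.
The {\it degree} of $i$ is $|\hf(i)|$, and $\Delta(\hf)$ is the largest degree.

\begin{defn}
The {\it diversity} and the {\it sturdiness} of $\hf$ are, respectively,
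\[
\gamma(\hf)=\min_{j\in[n]}|\hf(\bar j)|
\quad\mbox{and}\quad
\beta(\hf)=\min_{i\neq j}|\hf(i,\bar j)|.
\]
\end{defn}

Lemons and Palmer \cite{LP} showed that an intersecting family satisfies
$\gamma(\hf)\leq\binom{n-3}{k-2}$ for $n\geq 6k^3$. Kupavskii \cite{Ku} extended this
to $n>Ck$, Frankl \cite{F20} to $n>72k$, and Frankl and Wang \cite{FW1} to $n>36k$.
Frankl and Wang later reached $n>10k$, in work that we know only through the account
in \cite{Z}. Zhang \cite{Z} has recently covered $n\geq\max\{4k,6000\}$ by spectral
methods.

Sturdiness was introduced in \cite{FW}, where the following was proved.

\begin{thm}[Frankl and Wang \cite{FW}]\label{thm-fw}
If $n\geq 36(k+6)$, then every intersecting family $\hf\subset\binom{[n]}{k}$ has
$\beta(\hf)\leq\binom{n-4}{k-3}$.
\end{thm}

Averaging the diversity bound misses this value by a factor of about $k/(k-2)$.
The proof in \cite{FW} therefore also uses a stability theorem for diversity from
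\cite{FW2}. That theorem rests on a result of \cite{FW1}: a large intersecting family
has a vertex lying in nearly two thirds of its members. This maximum degree theorem is
in turn proved by shifting ad extremis, with the help of a theorem of Frankl and
Kupavskii \cite{FK}.

We prove a slightly stronger statement without any of these results.

\begin{thm}\label{thm-main}
Let $k\geq 3$ and $n\geq 25k$. Every intersecting family $\hf\subset\binom{[n]}{k}$
satisfies
\begin{align}\label{ineq-main}
\beta(\hf)\leq\binom{n-4}{k-3}.
\end{align}
Equality holds if and only if there is a $3$-set $T\subset[n]$ with
\begin{align}\label{eq-extremal}
\left\{F\in\tbinom{[n]}{k}\colon |F\cap T|=2\right\}\subset\hf\subset
\left\{F\in\tbinom{[n]}{k}\colon |F\cap T|\geq 2\right\}.
\end{align}
\end{thm}

For $k\leq 2$ an intersecting family has a common vertex or is a triangle, so its
sturdiness is $0$ once $n\geq 4$. Thus Theorem \ref{thm-fw} follows for every $k$.

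The proof has two steps. Proposition \ref{prop-triangle} finds a triple $T$ each of
whose pairs lies in many members of $\hf$. One application of a Kruskal--Katona type
inequality then gives \eqref{ineq-main}.

The plan of first finding such a triple comes from \cite{F20,FW2}, and the three lemmas
of Section 2 are versions of known facts, which we prove in full. Our contribution
consists of two shortcuts. First, Frankl's proof of Lemma \ref{lem-frankl} uses the fact
that one shift at most doubles the maximum degree. We use the same fact a second time,
in Case 2 of Proposition \ref{prop-triangle}, and that short argument replaces the
maximum degree theorem. Second, a suitable choice of the avoided vertex of $T$ makes the
diversity and stability theorems unnecessary.

From now on $k\geq 3$, $n\geq 25k$ and
\[
M=\binom{n-3}{k-3}.
\]
We shall often use that if $\hf$ is intersecting and $P,P'\subset Q$ are disjoint, then
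$\hf(P,Q)$ and $\hf(P',Q)$ are cross-intersecting.

\section{Shifting and cross-intersecting families}

For $i<j$, the {\it shift} $S_{ij}(\hf)$ of Erd\H{o}s, Ko and Rado \cite{EKR} is formed
as follows. Each $F\in\hf$ with $F\cap\{i,j\}=\{j\}$ is replaced by
$(F\setminus\{j\})\cup\{i\}$, unless that set is already in $\hf$. Shifting preserves
the size of a family and the intersecting property. Applied to both families of a
cross-intersecting pair, it gives a cross-intersecting pair (see \cite{F87}). A shift
that changes $\hf$ lowers its {\it weight} $\sum_{F\in\hf}\sum_{x\in F}x$. Only the
degree of $i$ can grow, and it grows by at most the degree of $j$. Hence
\begin{align}\label{ineq-double}
\Delta(S_{ij}(\hf))\leq 2\Delta(\hf).
\end{align}

Let $Y\subset[n]$. A family $\ha\subset\binom{Y}{\ell}$ is {\it shifted} if
$S_{ij}(\ha)=\ha$ for all $i<j$ in $Y$. If such a family contains
$\{a_1<\cdots<a_\ell\}$, then it contains every $\{a'_1<\cdots<a'_\ell\}\subset Y$ with
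$a'_j\leq a_j$ for all $j$ (see \cite{F87}).

The first lemma is proved by reflection, as in Frankl's random walk method \cite{F87}.

\begin{lem}\label{lem-half}
Let $|Y|\geq 2\ell>0$ and let $\ha,\hb\subset\binom{Y}{\ell}$ be shifted and
cross-intersecting. Then $\Delta(\ha)\geq|\ha|/2$ or $\Delta(\hb)\geq|\hb|/2$.
\end{lem}

\begin{proof}
Relabel $Y$ as $\{1,\ldots,|Y|\}$, keeping its order. If $E=\{2,4,\ldots,2\ell\}$ were
in both families, then so would be $\{1,3,\ldots,2\ell-1\}$, which is disjoint from $E$.
So we may assume $E\notin\ha$. We construct an injection from $\ha(\bar 1)$ to the
members of $\ha$ containing $1$.

Let $A=\{a_1<\cdots<a_\ell\}\in\ha(\bar 1)$. As $\ha$ is shifted and $E\notin\ha$, there
is a least $i$ with $a_i\leq 2i$. By minimality and $1\notin A$ we have $a_i=2i$. Thus
$|A\cap[2i]|=i$, while $|A\cap[2j]|<j$ for $1\leq j<i$. The symmetric difference
$A'=A\triangle[2i]$ is an $\ell$-set containing $1$. Its $j$th element is at most
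$2j\leq a_j$ for $j\leq i$, and equals $a_j$ for $j>i$. Hence $A'\in\ha$. Finally, $i$
is the least positive integer with $|A'\cap[2i]|=i$, so $A'$ determines $A$.
\end{proof}

We use the Kruskal--Katona Theorem in the form given by Lov\'asz.

\begin{thm}[\cite{Kr,Ka,L}]\label{thm-kk}
Let $1\leq r\leq s$, and let $\hh$ be a family of $s$-sets with $|\hh|=\binom{x}{s}$ for
a real number $x\geq s$. Then at least $\binom{x}{r}$ sets of size $r$ are contained in
members of $\hh$.
\end{thm}

The next lemma is a variant of \cite[Lemmas 2.3 and 2.4]{FW2}.

\begin{lem}\label{lem-kk}
Let $t\in\{2,3\}$ and $|Y|=N\in\{n-3,n-2\}$. Let $\ha\subset\binom{Y}{k-2}$ and
$\hb\subset\binom{Y}{k-3+t}$ be cross-intersecting. If $|\ha|>tM$, then
\[
|\hb|<M\quad\mbox{and}\quad|\ha|+10|\hb|\leq\binom{N}{k-2}.
\]
\end{lem}

\begin{proof}
We may assume $\hb\neq\emptyset$. The complements in $Y$ of the members of $\hb$ have
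size $s=N-t-k+3\geq 10(k-2)$, and none of them contains a member of $\ha$. Write
$|\hb|=\binom{x}{s}$ with $x\geq s$. By Theorem \ref{thm-kk},
\begin{align}\label{ineq-shadow}
|\ha|+\binom{x}{k-2}\leq\binom{N}{k-2}.
\end{align}
Since $\binom{N}{k-2}-\binom{N-t}{k-2}\leq t\binom{N-1}{k-3}\leq tM<|\ha|$, this forces
$x<N-t$. Therefore $|\hb|<\binom{N-t}{s}=\binom{N-t}{k-3}\leq M$.

The ratio $\binom{x}{k-2}/\binom{x}{s}$ is decreasing for $x\geq s$, and at $x=N-t$ it
equals $s/(k-2)\geq 10$. So $\binom{x}{k-2}\geq 10|\hb|$, and \eqref{ineq-shadow} gives
the second inequality.
\end{proof}

Up to small changes, the last lemma and its proof are due to Frankl \cite{F20}; see also
the appendix of \cite{FW2}.

\begin{lem}\label{lem-frankl}
Let $|Y|=n-2$ and let $\ha,\hb\subset\binom{Y}{k-1}$ be cross-intersecting with
$|\ha|,|\hb|\geq 5M$. Then some $w\in Y$ satisfies $|\ha(\bar w)|<M$ and
$|\hb(\bar w)|<M$.
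\end{lem}

\begin{proof}
Take a counterexample of least total weight. Suppose that $|\ha(w)|>2M$ for some $w$.
Lemma \ref{lem-kk} with $t=2$ gives $|\hb(\bar w)|<M$. Then $|\hb(w)|>4M$, and the same
lemma gives $|\ha(\bar w)|<M$, a contradiction. Hence $\Delta(\ha)\leq 2M$, and likewise
$\Delta(\hb)\leq 2M$.

By Lemma \ref{lem-half}, some shift within $Y$ changes $\ha$ or $\hb$. Apply it to both.
The new pair has smaller weight, so it satisfies the conclusion. In particular, both new
families have a vertex of degree greater than $4M$. This contradicts
\eqref{ineq-double}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

For a triple $T=\{a,b,c\}$, sorting the members that avoid $c$ by their intersection
with $T$ gives
\begin{align}\label{eq-split}
|\hf(\bar c)|=|\hf(\{a,b\},T)|+|\hf(\{a\},T)|+|\hf(\{b\},T)|+|\hf(\emptyset,T)|.
\end{align}

\begin{prop}\label{prop-triangle}
Let $\hf\subset\binom{[n]}{k}$ be intersecting with $|\hf|\geq 24M$ and
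$\gamma(\hf)\geq 11M$. Then there is a $3$-set $T$ such that $|\hf(P,T)|>8M$ for all
$P\in\binom{T}{2}$.
\end{prop}

\begin{proof}
Take a counterexample $\hf$ of least weight, and let $u$ be a vertex of maximum degree.

\medskip
{\bf Case 1.} $|\hf(\bar u,v)|\geq 5M$ for some $v\neq u$.
\medskip

By the choice of $u$ we also have $|\hf(u,\bar v)|\geq 5M$. Lemma \ref{lem-frankl},
applied to these two families, yields $T=\{u,v,w\}$ with $|\hf(\{u\},T)|<M$ and
$|\hf(\{v\},T)|<M$. Then $|\hf(\{u,w\},T)|>4M$, so $|\hf(\emptyset,T)|<M$ by Lemma
\ref{lem-kk}. Now \eqref{eq-split} with $c=w$ gives $|\hf(\{u,v\},T)|>11M-3M=8M$, so
$|\hf(\{w\},T)|<M$ by Lemma \ref{lem-kk}. Taking $c=u$ and $c=v$ in \eqref{eq-split}
gives the required bound for the other two pairs. Thus $\hf$ is not a counterexample.

\medskip
{\bf Case 2.} $\Delta(\hf(\bar u))<5M$.
\medskip

As $|\hf(\bar u)|\geq 11M$, Lemma \ref{lem-half} with $\ha=\hb=\hf(\bar u)$ shows that
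$\hf(\bar u)$ is changed by some shift $S_{ij}$ with $i,j\neq u$. The intersecting family
$\hg=S_{ij}(\hf)$ has the same size as $\hf$ and smaller weight. Since
$\hg(\bar u)=S_{ij}(\hf(\bar u))$, we have $|\hg(\bar u)|\geq 11M$, and
$\Delta(\hg(\bar u))<10M$ by \eqref{ineq-double}.

Let $x\neq u$. Then $|\hg(\bar u,\bar x)|>M$, so $|\hg(u,x)|\leq 3M$ by Lemma
\ref{lem-kk} with $t=3$. Consequently
\begin{align}\label{ineq-13}
|\hg(x)|=|\hg(u,x)|+|\hg(\bar u,x)|<13M\quad\mbox{for all }x\neq u.
\end{align}
For these $x$ we get $|\hg(\bar x)|>24M-13M$, and so $\gamma(\hg)\geq 11M$. By the
minimality of $\hf$, the proposition holds for $\hg$. Each of the three vertices of the
resulting triple has degree greater than $16M$ in $\hg$. This contradicts
\eqref{ineq-13}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume that $\beta(\hf)\geq\binom{n-4}{k-3}=\frac{n-k}{n-3}M$. As in \cite{FW}, the
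identity $\sum_{i\neq j}|\hf(i,\bar j)|=k|\hf(\bar j)|$ gives
\[
|\hf|\geq\gamma(\hf)\geq\frac{n-1}{k}\,\beta(\hf)>\frac{n-k}{k}M\geq 24M.
\]
Let $T$ be the triple provided by Proposition \ref{prop-triangle}.

Among the four families $\hf(S,T)$ with $|S|\leq 1$, let $\hb=\hf(S,T)$ be a largest one.
Choose $y\in T$ with $S\subset\{y\}$, and put $\ha=\hf(T\setminus\{y\},T)$. Then $\ha$ and
$\hb$ are cross-intersecting and $|\ha|>8M$. By Lemma \ref{lem-kk},
\begin{align}\label{ineq-trade}
|\ha|+10|\hb|\leq\binom{n-3}{k-2}.
\end{align}
Exactly $|\ha|$ members of $\hf(\bar y)$ have $k-2$ vertices outside $T$. By
\eqref{eq-split} there are at most $3|\hb|$ other members, each with at most
$k\leq 3(k-2)$ vertices outside $T$. Together with \eqref{ineq-trade} this gives
\begin{align}\label{ineq-final}
(n-3)\beta(\hf)\leq\sum_{x\notin T}|\hf(x,\bar y)|
&\leq(k-2)\bigl(|\ha|+9|\hb|\bigr)\\
&\leq(n-3)\binom{n-4}{k-3}-(k-2)|\hb|,\nonumber
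\end{align}
which proves \eqref{ineq-main}.

If equality holds in \eqref{ineq-main}, then $\hb=\emptyset$, so every member of $\hf$
meets $T$ at least twice. We may then take $S=\emptyset$ and any $y\in T$, and
\eqref{ineq-final} forces $|\hf(T\setminus\{y\},T)|=\binom{n-3}{k-2}$. This is
\eqref{eq-extremal}.

Conversely, count the $k$-sets that meet $T$ exactly twice, contain $i$ and avoid $j$.
According as $\{i,j\}\cap T$ is $\{j\}$, $\{i,j\}$, $\{i\}$ or $\emptyset$, their number is
\[
\binom{n-4}{k-3},\quad\binom{n-3}{k-2},\quad 2\binom{n-4}{k-2}\quad\mbox{or}\quad
3\binom{n-5}{k-3}.
\]
The first number is the smallest, so \eqref{eq-extremal} implies equality in
\eqref{ineq-main}.
\end{proof}

\section{Concluding Remarks}

The same argument proves the diversity bound for $n\geq 25k$. If
$\gamma(\hf)\geq\binom{n-3}{k-2}=\frac{n-k}{k-2}M$, then Proposition \ref{prop-triangle}
applies, and \eqref{eq-split} and \eqref{ineq-trade} give
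\[
\gamma(\hf)\leq|\hf(\bar y)|\leq|\ha|+3|\hb|\leq\binom{n-3}{k-2}.
\]
This range contains that of \cite{FW1}, although it is smaller than the more recent
ranges quoted in the introduction.

The constant $25$ was chosen to keep the proof short. It cannot be lowered below
$2+\sqrt3$: using a construction of Huang \cite{H}, Frankl and Wang \cite{FW} showed that
\eqref{ineq-main} fails for large $k$ when $n/k$ tends to a limit in $(2,2+\sqrt3)$. We
do not determine the best constant.

\end{document}
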